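# Universal cost sharing on planar graphs and on graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which minor-closed families of graphs admit universal cost-sharing protocols with bounded price of anarchy in the multicast game. For such families, this answers a question of Christodoulou and Sgouritsa (SODA 2016). There are planar graphs with at most $k$ vertices on which every universal protocol has price of anarchy $\Omega(\sqrt{\log k/\log\log k})$. On the other hand, every graph of treewidth $w$ has an ordered protocol whose price of anarchy is bounded in terms of $w$ alone. So the families in question are exactly those which exclude a planar graph.

## 1. Introduction

A town knows the streets along which cable can be laid, but not which households will ask to be connected to the exchange. It must announce in advance how the cost of a shared cable is split. Each household then takes the route which is cheapest for itself. Can the town use its map to choose a rule under which the resulting network is always nearly optimal?

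Formally, a **multicast game** is played on a connected graph $G$ with nonnegative edge costs and a root $t$. Each vertex in a set $S$ of **players** chooses a path to $t$. A **universal protocol** $\Xi$ may depend on $G$ but not on $S$. It gives every vertex a priority class and a positive weight. The cost of an edge is divided among those of its users who have the best priority, in proportion to their weights. The protocol is **ordered** if all classes are singletons.

These are the generalized weighted Shapley protocols, and they always have pure Nash equilibria [CRV10]. This is the model of Christodoulou and Sgouritsa [CS16]. Writing $\mathrm{opt}(S)$ for the cost of a minimum Steiner tree on $S\cup\{t\}$, the **price of anarchy** is
$$\mathrm{PoA}(G,\Xi):=\max_S\frac{\text{cost of the worst pure Nash equilibrium for }S}{\mathrm{opt}(S)}.$$

With $k$ players, every ordered protocol loses a factor $O(\log k)$ [IW91, CRV10]. Christodoulou and Sgouritsa achieved a constant on outerplanar graphs, and proved an $\Omega(\log k)$ lower bound on graphs built from high-dimensional hypercubes. They left the following open.

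**Question** [CS16]. *Which metrics admit universal protocols with constant price of anarchy, and which structural properties of the graph are needed?*

We prove two theorems.

**Theorem 1.1.** *For every large $k$ there is a planar graph $G$ with at most $k$ vertices such that every universal protocol has*
$$\mathrm{PoA}(G,\Xi)\ge c\sqrt{\frac{\log k}{\log\log k}},$$
*where $c>0$ is an absolute constant.*

**Theorem 1.2.** *For every $w$ there is $C_w$ such that every graph of treewidth at most $w$, with any costs and root, has an ordered protocol with $\mathrm{PoA}\le C_w$.*

A minor-closed family either contains all planar graphs or has bounded treewidth [RS86]. This gives:

**Corollary 1.3.** *The graphs in a minor-closed family, with arbitrary costs and roots, admit universal protocols with uniformly bounded price of anarchy if and only if the family has bounded treewidth.*

### 1.1. Related literature

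Protocols which know the network but not the users have also been studied with load-dependent costs [CGLS20] and with predictions [GKST22]. We know of no earlier unbounded lower bound for planar multicast games in this model.

Ordered protocols are related to the universal traveling salesman problem [JLNRS05], for which lower bounds on the plane appear in [BG89, HKL06, Kra24]. Those bounds do not imply Theorem 1.1. A salesman must travel from the preceding point, whereas a player may attach to any point of any earlier path.

### 1.2. Discussion of the proofs

The lower bound collects, at many scales, points which precede everything near a curve on both sides of them. These are variants of the *backtracks* of [BG89, HKL06], in the one-sided form of [Kra24]. We find them at the corners of a random curve with small bends, by a parity argument on an odd cycle of directions. Antipodal arguments for orders also appear in [EM23], and multiscale perturbations of a segment in [AA93]. Slightly cheaper grid lines then prevent the players from using one path at many scales. The reduction to nearly ordered players by copying vertices follows an idea of [CS16].

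For the upper bound, we want almost straight walks to be almost monotone in the order. In bounded treewidth, only boundedly many long directions matter at a given place and scale. We maintain height functions which are steep in these directions, using a priority rule in the spirit of the finite injury method. The order is built from their level sets. The main difficulty is to stop level sets of different scales from accumulating in one small ball.

## 2. Overview of the proof

Sections 3 and 4 prove Theorem 1.1. Sections 5–9 are independent of them, and prove the following.

**Proposition 2.1.** *Every weighted graph of treewidth at most $w$ has a linear order $\prec$ on its vertices with the following property. If a walk $\Gamma$ of length $|\Gamma|$ visits a set $S$, then*
$$\sum_{s\in S\setminus\{\min S\}} d\big(s,\{s'\in S:s'\prec s\}\big)\lesssim|\Gamma| .$$

Implicit constants are absolute in Sections 3 and 4, and depend only on $w$ elsewhere.

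To deduce Theorem 1.2, use the ordered protocol $\prec$. At equilibrium the first player pays at most $\mathrm{opt}(S)$. Any other player pays at most her distance to an earlier player, whose path she could follow for free. Now let $\Gamma$ traverse an optimal tree twice.

## 3. A random curve has many low corners

Fix a large odd integer $q$, and put
$$T=q^2,\qquad K=4q^{10},\qquad \varphi=\frac{\pi}{2q},\qquad g_j=q^{-5}K^{-j}.$$
Let $X=g_T\mathbb Z^2\cap[0,14]^2$, and fix any linear order on $X$. The **level** of a horizontal or vertical grid line is the least $j\ge0$ such that its coordinate is a multiple of $g_j$.

Let $\Gamma_0$ be a unit segment in a uniformly random direction, starting at an independent uniform point of $[2,12]^2$. For $1\le j\le T$, obtain $\Gamma_j$ by replacing each leg of $\Gamma_{j-1}$ with a path of $K$ equal legs having the same endpoints. Their angles to the old leg repeat the pattern $+\varphi,-\varphi,-\varphi,+\varphi$. The new legs have length
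$$l_j=(K\cos\varphi)^{-j}\in[K^{-j},4K^{-j}].$$
The $K^j/2$ new vertices at which $\Gamma_j$ turns are the **corners of level $j$**. Each turn is by $\pm\pi/q$, and later refinements do not change it.

*Nonadjacent legs of $\Gamma_j$ are at distance at least $0.9\,l_j$.* If their parents are equal or adjacent, this follows by projecting onto the direction of a parent. Otherwise it follows by induction, since each leg is within $l_j$ of its parent.

Put $\varepsilon_j=l_j/q^2$. For a directed segment from $x$ to $x'$ of length $l_j$, let $p$ be the first point of $X$ within $\varepsilon_j$ of it. The segment is **rising** if $|p-x|\le|p-x'|$. A corner $x$ is **low** if both its legs, directed away from $x$, are rising. In that case the first point $p_x\in X$ within $\varepsilon_j$ of the two legs satisfies $|p_x-x|\le l_j/2+\varepsilon_j$.

**Lemma 3.1.** *Each corner is low with probability at least $1/(10q)$.*

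*Proof.* The curve stays within distance $2$ of its start. So the corner $x$ lies in $[4,10]^2$ with probability $0.36$. Conditioned on this, $x$ and its outgoing direction $\theta$ are independent and uniform.

Every segment is rising in at least one direction. Hence the outgoing leg is rising with conditional probability at least $1/2-O(l_j)$.

Consider the $q$ directions $\theta+2\pi i/q$ at $x$, and join two of them when they differ by $\pi\pm\pi/q$. This gives a $q$-cycle. If $a$ of the directions are rising, then at least $(2a-q)_+$ edges have two rising ends. Since $q$ is odd, $|2a-q|\ge1$, and so
$$\mathbb E(2a-q)_+\ge\tfrac12+\tfrac12\mathbb E(2a-q)\ge\tfrac12-O(ql_j)\ge\tfrac13 .$$
The two legs at $x$ form a uniformly random edge of this cycle. ∎

Let $S$ consist of the points $p_x$ for all low corners of all levels. Call a low corner $x$ of level $j$ **clean** if the disc of radius $l_j$ about $x$ meets no grid line of level less than $j$, and contains no point $p_{x'}$ with $x'$ of level less than $j$.

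The first condition fails with probability $O(l_j/g_{j-1})=O(q^{-5})$. The second fails for $O(K^{j-1})$ corners, since corners of level $j$ are $0.9\,l_j$-separated. By Lemma 3.1 we can therefore fix a curve with
$$\sum_{j=1}^T l_j\cdot\#\{\text{clean corners of level }j\}\gtrsim T/q=q. \tag{3.1}$$

**Observation.** *If $x$ is clean and of level $j$, then no point of $S$ within $0.8\,l_j$ of $x$ precedes $p_x$.*

Indeed, such a point comes from a level at least $j$, so it is within $\varepsilon_j$ of $\Gamma_j$. By separation, it is within $\varepsilon_j$ of one of the two legs at $x$.

## 4. Turning low corners into expensive equilibria

Make $X$ into a grid graph in which an edge on a line of level $j$ costs $(1+j/T)g_T$.

**Lemma 4.1.** *A shortest path has Euclidean length at most $8Tg_j$ on lines of level greater than $j$.*

*Proof.* Round both coordinates by $y\mapsto g_j\lfloor y/g_j+U\rfloor$, where $U$ is uniform in $[0,1)$. This preserves the expected Euclidean length of each edge. It fixes the lines of level at most $j$, and moves all other lines onto them. So the expected cost drops by at least $1/T$ times the length in question. Reconnecting the endpoints costs at most $8g_j$. ∎

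Join a root $t$ to the origin by an edge of cost $1$, and also by a path of two edges of cost $q$ each. All costs are multiples of $u=g_T/T$. Let $E$ be their sum, and put
$$\Lambda=3E|X|/u,\qquad m_0=\lfloor\Lambda^2E/u\rfloor+1.$$
Attach $m_0|X|$ leaves to each grid vertex by edges of cost zero. The resulting graph $G$ is planar and has $\exp(O(q^2\log q))$ vertices. To prove Theorem 1.1, it suffices to show that every protocol has $\mathrm{PoA}\gtrsim q$.

**CASE A: some grid vertex has $m_0$ leaves in one class, with weights within a factor $\Lambda^2$.**

Let these be the players, and route them along a common path through the expensive edges. Each pays at most $\Lambda^2E/m_0<u$. Any other path contains an unshared edge of cost at least $u$. So this is an equilibrium of cost at least $2q$, while the optimum is $O(1)$.

**CASE B: there is no such vertex.**

Greedily choose one leaf at each grid vertex, so that any two chosen leaves in the same class have weights differing by a factor more than $\Lambda$. Each previous choice excludes fewer than $m_0$ leaves, so this is possible. Order the chosen leaves by priority, and then by decreasing weight. This orders $X$. Let the players be the chosen leaves at the set $S$ of Section 3.

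Following $\Gamma_T$ in the grid, with a detour for each player, gives
$$\mathrm{opt}(S)\lesssim1+\sum_jK^j\varepsilon_j\lesssim1.$$

Consider any equilibrium. On any path, a player's payment is within $u/3$ of the cost of its edges unused by earlier players. So she minimizes the latter cost exactly. Her path therefore consists of a shortest path to the earlier network (to $t$, for the first player), followed by edges of that network.

Let $x$ be a clean corner of level $j$. Consider the first player whose path meets the disc of radius $0.6\,l_j$ about $x$.

- If she is at $p_x$, then her initial shortest path leaves this disc.
- Otherwise she precedes $p_x$. By the Observation, her initial shortest path reaches the disc from distance more than $0.8\,l_j$ from $x$.

In both cases the network contains a shortest path of Euclidean length at least $l_j/20$ within distance $l_j$ of $x$. By cleanness and Lemma 4.1, a length of at least $l_j/25$ lies on lines of level exactly $j$.

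Discs of the same level have bounded overlap, and different levels count different edges. By (3.1) the equilibrium costs $\gtrsim q$. This proves Theorem 1.1. ∎

## 5. Choosing the height functions

We turn to Proposition 2.1, with fresh notation. Assume $w\ge2$. There are finitely many orders, so by taking a limit we may assume that the costs are positive rationals. After scaling and subdividing, the graph is unweighted and the original vertices are as far apart as we wish.

### 5.1. Clusters and witnesses

Take an elimination tree of a chordal completion of width at most $w$. This is a rooted tree on $V$ in which every edge of $G$ joins a vertex to an ancestor. The set $V_z$ of descendants of $z$, including $z$, has a set $\Sigma(z)$ of at most $w$ outside neighbors.

Every connected set $P$ has a **top** $z\in P$ with $P\subseteq V_z$. Put $\beta(P)=\Sigma(z)\cup\{z\}$.

**Lemma 5.1.** *Suppose a ball with top $y$ meets a connected set $P$ and avoids $\beta(P)$. Then the top of $P$ is outside $V_y$, and $P$ meets $\Sigma(y)$.*

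*Proof.* If $z$ is the top of $P$, then the ball lies in $V_z\setminus\{z\}$. So $y$ is a proper descendant of $z$, and $P$ has vertices both inside and outside $V_y$. ∎

We use the following theorem of Liu [Liu23, Theorem 1.7]. *For every $r>0$, a graph of treewidth at most $w$ is covered by two families of sets of diameter $O_w(r)$, such that distinct sets in one family are more than $r$ apart.*

Hence, for some $D=D(w)$ and every $r$, there is a partition into sets of diameter at most $(D-1)r$ such that each ball of radius $11r$ meets at most two parts. Call it an **$r$-partition**.

Put $m=2w+1$, $L=5(w+1)$, $M=20(D+1)$ and $\kappa=10^{-4}$. Choose constants
$$1\gg\theta_0\gg\alpha_0\gg\delta_{1,1}\gg\dots\gg\delta_{1,mw}\gg\theta_1\gg\alpha_1\gg\delta_{2,1}\gg\dots\gg\theta_m\gg\alpha_m\gg\eta\gg1/K .$$
Each is sufficiently small in terms of $w$ and its predecessors, and $K$ is an integer.

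Each **stage** $n=0,\dots,N$ has six scales,
$$\rho_n>r_n>\Delta_n>\Lambda_n>R_n>\ell_n\quad(>\rho_{n+1}),$$
with all consecutive ratios equal to $K$. We take $\ell_N=K^{12}$ and $\ell_0\ge\operatorname{diam}G$, with the original vertices at least $10\ell_N$ apart.

The **clusters** of stage $N$ form an $r_N$-partition. To obtain the clusters of stage $n$, assign each cluster of stage $n+1$ to a part of an $r_n$-partition which it meets, and take unions. Clusters are then nested. Those of stage $n$ have diameter at most $Dr_n$, and a ball of radius $10r_n$ meets at most two of them.

Fix a vertex $x_W$ in each cluster $W$ of stage $n$, and let $z_W$ be the top of $B(x_W,\rho_n)$. The **witnesses** of $W$ are the at most $w$ pairs $(x_W,b)$ with $b\in\Sigma(z_W)$. They satisfy $d(x_W,b)>\rho_n$. The **steepness** of a function $f$ on a witness is
$$|f(b)-f(x_W)|/d(x_W,b).$$
If $W'\subseteq W$ is a cluster of a later stage, then $z_{W'}\in V_{z_W}$. So the witnesses of $W'$ lie in $V_{z_W}\cup\Sigma(z_W)$.

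### 5.2. Priority schemes

A **scheme** is a tree of **labels** of depths $0,\dots,m$. Each label **holds** certain witnesses, including all those held by its parent. The root is born at stage $0$.

Let $A$ be a label of depth less than $m$, born at stage $n_0$. For every cluster $W$ of stage $n\ge n_0$, define a child $c(A,W)$ as follows.

- Suppose $n>n_0$, and let $W^+\supseteq W$ have stage $n-1$. If $c(A,W^+)$ holds a witness of $W$ which $A$ does not hold, put $c(A,W)=c(A,W^+)$.
- In all other cases $c(A,W)$ is a new label, **born** at $W$. If $n>n_0$, we then call $W$ **$A$-free**.

We call $W$ an **owner** of $c(A,W)$. Every cluster containing an owner, back to the label's birth, is also an owner. Fix a linear order of seniority on labels which refines the order of birth stages.

The **stack selected at $(x,n)$** is the sequence $A_0,\dots,A_m$ in which $A_0$ is the root and $A_{i+1}$ is the most senior label $c(A_i,W)$, over the clusters $W$ of stage $n$ within $r_n$ of $x$.

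**Lemma 5.2.** *The last label selected at $(x,n)$ is born at stage $n$.*

*Proof.* Otherwise all of $A_1,\dots,A_m$ were inherited. Each then holds a witness which its parent does not hold. These $m$ witnesses are distinct and belong to at most two clusters, contradicting $m>2w$. ∎

We use two schemes.

**The coordinate scheme.** Each label carries a list of functions, which is empty at the root. A child born at $W$ appends the functions $d(\cdot,b)$, for $b\in\Sigma(z_W)$, to its parent's list. A label holds a witness if some function in its list has steepness at least $\kappa$ on it.

**The height scheme.** Each label $A$ carries a function $f_A$, which at the root is the distance from a fixed vertex. If $A$ has depth $i$, write $\theta_A=\theta_i$ and $\alpha_A=\alpha_i$. It holds the witnesses on which $f_A$ has steepness at least $\theta_A$.

Suppose a child $B$ of $A$ has depth $i$ and is born at a cluster $W$ of stage $n$. Let $h_1,h_2,\dots$ be the list of the last coordinate label selected at $(x_W,n-1)$; for $n=0$ use the empty list. Put
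$$f_B=f_A+\sum_jc_jh_j,\qquad 0\le c_j\le 11w\,\delta_{i,j}/\kappa^2 .$$
Choose the $c_j$ successively so that on each witness of $W$,
$$h_j\text{ has steepness}\ge\kappa^2/5\ \Longrightarrow\ f_A+\sum_{j'\le j}c_{j'}h_{j'}\text{ has steepness}\ge\delta_{i,j}. \tag{5.1}$$
This is possible because each witness excludes an interval of length at most $10\delta_{i,j}/\kappa^2$.

All $f_A$ are $2$-Lipschitz. If $B$ is a proper descendant of $A$, then $f_B-f_A$ has Lipschitz constant much smaller than $\alpha_A/M$. In particular, a child of $A$ holds every witness on which $f_A$ has steepness at least $\alpha_A/(2M)$. This gives the **gap property**:

> On a witness of an $A$-free cluster, the steepness of $f_A$ is either less than $\alpha_A/(2M)$ or at least $\theta_A$.

In Sections 6 and 7, all labels belong to the height scheme.

## 6. Constructing the cuts and the order

For each $n$ fix an $R_n$-partition $\mathcal Q_n$, with a vertex $x_Q$ in each part $Q$.

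A **cut created at stage $j\ge1$** consists of a stack $A_0,\dots,A_m$ selected at stage $j-1$, and a function
$$e_j=c-f_{A_m}+\frac{\alpha_m}{2}\min\{d(\cdot,Q),R_j\},\qquad Q\in\mathcal Q_j\cup\{\emptyset\},\quad c\in\alpha_m\ell_j\mathbb Z. \tag{6.1}$$
We will define $e_j\ge e_{j+1}\ge\dots\ge e_N$. The cut **contains** $x$ if $e_N(x)<0$.

A label $A_i$ of the stack is **active at $(x,n)$** if each of $A_1,\dots,A_i$ has an owner of stage $n$ within $5r_n$ of $x$. For $n>j$, such a label is active at stage $n-1$ throughout $B(x,r_{n-1})$.

Write $f[x,y]=f(y)-f(x)$. A walk is **$A$-ascending with error $E$** if
$$f_A[u,u']\ge(\alpha_A/M)\,d(u,u')-E$$
whenever $u$ occurs before $u'$. An **$(A,n)$-leap** from $x$ to $y$ is such a walk with error $\Delta_n$, for which
$$d(x,y)\ge\Lambda_n\quad\text{and}\quad f_A[x,y]\ge\theta_A\,d(x,y)/2.$$

We maintain two invariants whenever $A$ is active at $(x,n)$.

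- **(I1)** If $e_n(x)<\Delta_n/2$ and $xy$ is an edge, then $e_n(y)\le\max\{e_n(x)+\alpha_A-f_A[x,y],\,-\Delta_n\}$.
- **(I2)** If $e_n(x)<R_n$ and there is an $(A,n)$-leap from $x$ to $y$, then $e_n(y)\le-R_n$.

Both hold at creation, since $e_j+f_A$ is $\alpha_A$-Lipschitz.

Suppose $A$ is active at stage $n$ throughout $B(x,\Delta_n)$, that $e_n(x)\le\Delta_n/4$, and that $d(x,y)\le\Delta_n/20$. Iterating (I1) along a shortest path gives
$$e_n(y)\le\max\{e_n(x)+\alpha_Ad(x,y)-f_A[x,y],\ -\Delta_n/2\}. \tag{6.2}$$

The passage from $e=e_{n-1}$ to $e_n$ has two parts.

### 6.1. Flattening

A **chain** is a sequence of pairs $(x_i,v_i)$ with $v_0=e(x_0)$, linked by the following moves. A move from $(x,v)$ uses a label $A$ active at $(x,n)$.

- **Step.** If $v<\Delta_n$, go to a neighbor $y$ with value $\max\{v+a-f_A[x,y],-\Delta_n\}$. Here $a=\alpha_A/M$ if $x$ is within $3r_n$ of an $A$-free cluster of stage $n$, and the step is then **cheap**. Otherwise $a=\alpha_A$.
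- **Jump.** If $v<2R_n$, go to the end of an $(A,n)$-leap from $x$, with value $-R_n$.

Let $e'(y)$ be the infimum of the values of chains ending at $y$, including the chain with no moves.

It suffices to consider **reduced** chains, in which $v_i<e(x_i)$ for all $i\ge1$. Indeed, if this fails at $x_i$, we may restart there without increasing any later value.

**Lemma 6.1.** *Consider a reduced chain with $k\ge1$ moves, and let $Z$ be the deepest label it uses. For all $i$:*

1. $e(x_i)-v_i\le L\rho_n$ *and* $|e(x_i)|\le3L\rho_n$;
2. $f_Z[x_i,x_k]\ge\alpha_Z\,d(x_i,x_k)-L\rho_n$;
3. *consecutive vertices are at most $\rho_n$ apart, and $x_i$ is within $3\Lambda_{n-1}$ of the start of a move using $Z$.*

*Proof.* Write $f=f_Z$, $\alpha=\alpha_Z$, $\theta=\theta_Z$ and $\rho=\rho_n$. By induction on $k$, part 1 holds for $i<k$, except that for $k=1$ we know only the upper bound on $e(x_0)$.

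By (I2) at stage $n-1$, no jump has its ends $\Lambda_{n-1}$ or more apart. By (6.2), no move increases $e$ by more than $3$. Since $e(x_i)>-\Delta_n$ for $i\ge1$, we obtain
$$|v_i|\le2\Delta_n\quad\text{and}\quad|e(x_i)|\le3L\rho\qquad\text{for all }i.$$

Each move satisfies
$$v_{i+1}-v_i+f[x_i,x_{i+1}]\ge a\,d(x_i,x_{i+1}). \tag{6.3}$$
Here $a=\alpha/M$ for cheap $Z$-steps, $a=\alpha$ for other $Z$-moves, and $a=2\alpha$ for moves using ancestors of $Z$.

Suppose some $x_i$ is more than $3\Lambda_{n-1}$ from the start of every $Z$-move. Then next to some $Z$-move there is a run of other moves whose ends are at distance $d\in[\Lambda_{n-1},2\Lambda_{n-1}]$. Along this run $f$ increases by at least $2\alpha d-4\Delta_n$. By (6.2), $e<-3L\rho$ at its end, a contradiction.

So (6.2) applies with $Z$ at every $x_i$. Put $\xi_i=e(x_i)-v_i\ge0$. For $i<i'$ with $d(x_i,x_{i'})\le\Lambda_{n-1}$, we get
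$$\xi_{i'}\le\xi_i+\alpha\,d(x_i,x_{i'})-f[x_i,x_{i'}]-(v_{i'}-v_i). \tag{6.4}$$

We now show that $\xi_i\le L\alpha\rho$, by a second induction over initial segments with $Z$ fixed. We may thus assume this for $i<k$.

On a jump, $f$ increases by at least $\theta/3$ times the distance between its ends. By (6.4) this increase is at most $2L\alpha\rho$, so the ends are at most $\rho$ apart. The underlying leap is $Z$-ascending with error $\Delta_n$. It therefore stays within distance $3LM\rho$ of its start, and $f$ stays within $3L\alpha\rho$ of its initial value.

Let $P$ be the walk traced by the chain, including the leaps. By (6.3) it is $Z$-ascending with error $6\Delta_n$.

**Claim.** *Every cheap $Z$-step starts within $2\rho$ of $\beta(P)$.*

Suppose one starts at a vertex $x$ farther away, and let $W$ be the nearby $Z$-free cluster. By Lemma 5.1, $W$ has a witness $(x_W,b)$ with $b$ on $P$. Since $P$ is ascending, $f$ has steepness at least $\alpha/(2M)$ on this witness. By the gap property, the steepness is at least $\theta$.

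Let $y=b$ if $b$ is a vertex of the chain. Otherwise let $y$ be the start of a leap through $b$. Then
$$|f[x,y]|\ge0.8\,\theta\,d(x,b),\qquad d(x,y)\le d(x,b)+3LM\rho,\qquad d(x,b)\ge\rho/2 .$$
Since $P$ is ascending, $f$ is larger at the later of $x$ and $y$. If $d(x,y)\ge\Lambda_{n-1}$, the part of $P$ between them is a $(Z,n-1)$-leap, and (I2) contradicts $|e(x_i)|\le3L\rho$. Otherwise (6.4) makes $\xi$ negative at the later one, because $\theta\gg\alpha$. This proves the claim.

We have $|\beta(P)|\le w+1$. So in any subchain, the cheap $Z$-steps are covered by at most $w+1$ disjoint stretches whose ends are at most $5\rho$ apart. To find them, go from the first uncovered cheap step to the last one near the same vertex of $\beta(P)$, and repeat.

By (6.3) and (6.4), each stretch increases $\xi$ by at most $5\alpha\rho$, and no move outside them increases it. Hence $\xi_k\le L\alpha\rho$. Summing (6.3) over the same decomposition gives part 2. ∎

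### 6.2. Rounding

Call $Q\in\mathcal Q_n$ **eligible** if:

- $|e'(x_Q)|\le\Delta_n/8$;
- the deepest label active at stage $n$ is the same label $A$ throughout $B(x_Q,\Delta_n)$;
- $x_Q$ is within $2r_n$ of an $A$-free cluster of stage $n$.

Put $\omega=\alpha_AR_n/20$. All $A$-steps near $Q$ are cheap, so $e'$ satisfies (6.2) there with $\alpha_A/M$ in place of $\alpha_A$. Applying this in both directions shows that, within $R_n$ of $Q$, the function $e'+f_A$ differs from its value at $x_Q$ by at most $\omega$.

Choose $c_Q\in\omega\mathbb Z$ with $(e'+f_A)(x_Q)-c_Q\in[2\omega,3\omega)$. Define $e_n(y)$ as the minimum of $e'(y)$ and the terms
$$c_Q-f_A(y)+\frac{\alpha_A}{2}d(y,Q),\qquad Q\text{ eligible},\quad d(y,Q)\le R_n. \tag{6.5}$$

Such a term is smaller than $e'$ on $Q$, and larger than $e'$ where $d(y,Q)\ge R_n/2$. It is never smaller than $e'-R_n$, so (I2) follows from the definition of jumps. The function $e'$ satisfies (I1) by the definition of steps. Each term satisfies it for $A$ and its ancestors. Hence $e_n$ satisfies (I1).

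Together with Lemma 6.1, this gives
$$e_n-3L\rho_{n+1}\le e_N\le e_n, \tag{6.6}$$
where $\rho_{N+1}=\ell_N/K$.

### 6.3. The order

The only **cell** of stage $0$ is $V$. Given a cell $C$ of stage $n-1$, pick $x_C\in C$. The **cuts of $C$** are all cuts (6.1) created at stage $n$ with the stack selected at $(x_C,n-1)$. They partition $C$ into cells of stage $n$.

Order these cells by any linear extension of inclusion between their sets of containing cuts. Order each cell of stage $N$ arbitrarily. This defines $\prec$.

By (6.6), each function (6.1) varies by at most $2\alpha_m\ell_n$ on any of the resulting cells. Comparing $Q=\emptyset$ with a part $Q$ which meets the cell shows that the cell lies within $8\ell_n$ of $Q$. So **cells of stage $n$ have diameter at most $(D+1)R_n$.**

## 7. A small ball meets few cells

We first show that cuts which agree locally do not separate later.

**Lemma 7.1.** *Consider two cuts with functions $e_n,\bar e_n$, whose stacks both contain $A$. Suppose that:*

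- *$e_n=\bar e_n$ on $B(x,R_n)$;*
- *$e_n+f_A$ is $(\alpha_A/2)$-Lipschitz on $B(x,R_n/2)$;*
- *after stage $n$, no label deeper than $A$ in either stack is active in $B(x,r_n)$.*

*Then the two cuts contain the same vertices of $B(x,2\ell_n)$.*

*Proof.* Fix $y_0\in B(x,2\ell_n)$. By (6.6) we may assume $|e_n(y_0)|\le3L\rho_{n+1}$. Put $t_j=2L\sum_{j<i\le N}\rho_i$ and
$$\Omega_j=\{y:\ d(y,y_0)\le R_n/4+t_j,\quad f_A[y_0,y]+\alpha_Ad(y,y_0)\le t_j\}.$$
We show by induction on $j\ge n$ that $e_j=\bar e_j$ on $\Omega_j$. This suffices, since $y_0\in\Omega_N$.

Let $j>n$, and let $y'$ be within $(D+1)R_j$ of $\Omega_j$. Then $y'\in\Omega_{j-1}$. Consider a nontrivial reduced chain of stage $j$, for either cut, ending at $y'$.

By part 3 of Lemma 6.1, the chain uses only $A$ and its ancestors. By part 2, each of its vertices $u$ satisfies
$$f_A[y_0,u]+\alpha_Ad(u,y_0)\le t_{j-1}.$$
If $u\in B(x,R_n/2)$, then $e_n(u)\le6L\rho_{n+1}$ by part 1 and (6.6). The Lipschitz assumption then gives
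$$f_A[y_0,u]\ge-\tfrac12\alpha_Ad(u,y_0)-9L\rho_{n+1}.$$
These two inequalities force $d(u,y_0)\le\ell_n$.

Consecutive vertices are at most $\rho_j$ apart. So, following the chain backwards from $y'$, we never leave $\Omega_{j-1}$. It is therefore also a chain for the other cut, and the flattened functions agree at $y'$.

Rounding on $\Omega_j$ depends only on these values and on the nearby active labels, which are common to both cuts. ∎

**Lemma 7.2.** *Every ball $B(x,2\ell_\nu)$ meets $O_w(1)$ cells of stage $\nu$.*

*Proof.* Call a cut **relevant** if it splits the ball and belongs to a cell of stage less than $\nu$ which meets the ball. It suffices to bound the number of distinct traces of relevant cuts on the ball.

Consider a relevant cut created at stage $j$. By (6.2) for the root label and (6.6), it has $|e_n(x)|\le R_n$ for $j\le n\le\nu$. Its stack was selected within $r_{j-1}/2$ of $x$. So each of its non-root labels has an owner within $1.5r_n$ of $x$, at every stage $n$ from that label's birth to $j-1$.

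Relevant cuts created at one given stage $j$ have $O_w(1)$ traces. Indeed, they have at most $2^m$ stacks, and for each stack the functions (6.1) have $O_w(1)$ restrictions to $B(x,R_j)$. Lemma 7.1 applies with $A=A_m$.

We now bound, by downward induction on depth, the number of traces of relevant cuts whose stack contains a given label $A$. At depth $m$, Lemma 5.2 shows that they are all created at one stage.

At smaller depth, let $n<\nu$ be the latest birth stage of a child of $A$ in a relevant stack. Then $A$ is active at stage $n$ throughout $B(x,r_n)$. At most two children of $A$ have an owner of stage $n$ within $10r_n$ of $x$, and induction handles their cuts.

Any remaining stack was selected before stage $n$. So if one exists, $A$ was born before stage $n$, and there is an $A$-free cluster of stage $n$ within $1.5r_n$ of $x$. Moreover, no label deeper than $A$ in such a stack is active in $B(x,r_n)$ from stage $n$ on.

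Cuts created at stage $n$ were counted above. For the older ones, every $Q\in\mathcal Q_n$ meeting $B(x,2R_n)$ is eligible, with label $A$. So on $B(x,R_n)$, the function $e_n$ is the minimum of at most two terms (6.5), each with $O_w(1)$ possible constants $c_Q$. Also $e_n+f_A$ is $(\alpha_A/2)$-Lipschitz on $B(x,R_n/2)$. Lemma 7.1 gives $O_w(1)$ traces.

Taking $A$ to be the root finishes the proof. ∎

## 8. Decomposing a walk into steep pieces

Call a walk **straight** if each subwalk of length $l$ has diameter at least $l/64$.

**Lemma 8.1.** *For every walk $\Gamma$ there are straight walks of total length at most $2|\Gamma|$ with the following property. If $s$ is on $\Gamma$ and $4\le\lam<\operatorname{diam}\Gamma$, then one of them has length at least $\lambda/16$ and passes within $\lambda$ of $s$.*

*Proof.* The blocks of level $0$ are the edges of $\Gamma$. Form the blocks of level $j$ by greedily concatenating blocks of level $j-1$, until the endpoints are at least $4^j$ apart. Only the last block of a level may fall short. By induction, blocks of level $j$ have diameter at most $4\cdot4^j$. Stop when one block remains.

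The *simplification* of an edge is the edge itself. To simplify a block of level $j$, concatenate the simplifications of its sub-blocks. If the result is longer than $8\cdot4^j$, output each of these simplifications, and use a shortest path between the block's endpoints instead. Also output the simplification of the final block.

Each replacement saves at least half the length it outputs. So the total output has length at most $2|\Gamma|$.

For $j\le i$, a simplification of level $i$ is a concatenation of shortest paths and simplifications of level $j$. All these pieces but the last have endpoints at least $4^j$ apart. A subwalk of diameter less than $4^j$ therefore lies in two pieces, and has length at most $16\cdot4^j$. For $j>i$ this bound is immediate. So the outputs are straight.

Finally, choose $j$ with $4\cdot4^j\le\lambda<16\cdot4^j$. The block of level $j$ containing $s$, or its predecessor, does not fall short. Its simplification is a subwalk of an output, which is as required. ∎

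Fix a straight walk $\gamma$, parametrized by length. Its **intervals of stage $n$** are the sets $[i\ell_n,(i+1)\ell_n]\subseteq[0,|\gamma|]$. The **slope** $\sigma_I$ of $f$ on $I$ is the increment of $f\circ\gamma$ divided by $|I|$.

As in the stopping time arguments of David and Semmes [DS93], a **corona** is a family of intervals with a largest member, its **head**, which contains every interval between a member and the head.

To **refine** a corona is to partition it into coronas whose heads have total length $\lesssim$ the length of the original head. For example, we may **remove** any family of intervals of that total length: its members become singletons, and the rest falls into coronas. We will refine $O_w(1)$ times in succession, setting singletons aside.

A function $f$ is **settled with slope $\sigma$** on a corona if, for each member $I$, all $u\in I$ and all $u'$ in the head,
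$$\big|f[\gamma(u),\gamma(u')]-\sigma(u'-u)\big|\le\eta\max\{|u'-u|,|I|\}.$$

**Lemma 8.2.** *Given a $2$-Lipschitz $f$, every corona can be refined so that $f$ is settled on each nonsingleton part. Each resulting slope is the slope of $f$ on a member of the original corona.*

*Proof.* For this proof only, extend the intervals by two more stages, down to length $1$.

Starting from the head $J$, stop at the maximal intervals $I$ with $|\sigma_I-\sigma_J|>\eta/2$, and restart from each. Slopes form a martingale bounded by $2$. By orthogonality, all stopping intervals together have length at most $16|J|/\eta^2$. Cut the corona at these intervals.

In a resulting part, remove $I$ if the concentric interval $3I$ meets one of that part's stopping intervals of length at least $K^{-12}|I|$. Each stopping interval removes $O(1)$ intervals per stage, of total length $\lesssim$ its own.

Take $I,u,u'$ in a remaining corona. Let $I'\supseteq I$ be the smallest interval with $u'\in3I'$. Then $|I'|\le K^6\max\{|u'-u|,|I|\}$. All intervals of length $K^{-12}|I'|$ between $u$ and $u'$ have slope within $\eta/2$ of the part's initial slope. Sum over them, using the Lipschitz bound at the two ends. ∎

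### 8.1. Witnesses on the walk

Given an interval $J_0$, let $z$ be the top of $\gamma(J_0)$, and let $h=d(\cdot,z)$. By straightness, $h$ oscillates by at least $|J_0|/128$ on $J_0$. So the maximal proper subintervals on which its slope has absolute value less than $3\kappa$ cover at most $199/200$ of $J_0$.

Start with the maximal intervals, and restart from each such subinterval. This partitions all intervals into coronas whose heads have total length $\lesssim|\gamma|$.

In each corona, remove the head $J_0$ and settle $h$. Its slope has absolute value at least $3\kappa$. Hence only $O_w(1)$ members of stage $n$ of a resulting corona pass within $2\rho_n$ of any given vertex. We may therefore remove those passing within $2\rho_n$ of $\beta(\gamma(J_0))$.

Likewise, each time we settle a function, including $h$, we remove the members passing within $2\rho_n$ of $\beta(\gamma(J))$, where $J$ is the new head.

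Now let $u$ lie in a member of stage $n$, and let $W$ be the cluster of stage $n$ containing $\gamma(u)$. By Lemma 5.1, $W$ has a witness $(x_W,\gamma(u'))$ with $u'$ in the most recent such $J$. Call it **visible**. Since $h$ is settled, its ends are at distance between $\kappa|u'-u|$ and $2|u'-u|$.

Let $f$ be a combination of settled functions whose coefficients have absolute sum at most $2$, and let $\sigma$ be its slope. On every visible witness,
$$|\sigma|/2-2\eta\ \le\ \text{steepness of }f\ \le\ (|\sigma|+4\eta)/\kappa . \tag{8.1}$$

### 8.2. Stabilizing the selected stacks

For either scheme, call a corona **$i$-stable** if there are labels $A_0,\dots,A_i$ with the following property. For each member $I$, of stage $n$, and each $x$ within $r_n/4$ of $\gamma(I)$, the stack selected at $(x,n)$ begins with these labels.

By Lemma 5.2, an $m$-stable corona is a singleton.

The **own label** of $u$ at stage $n$ is $c(A_i,W)$, where $W$ is the cluster of that stage containing $\gamma(u)$.

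**Lemma 8.3.** *Suppose that in an $i$-stable corona, the own label of each $u$ changes at most once along the members containing $u$. Then the corona can be refined into $(i+1)$-stable coronas and singletons.*

*Proof.* While the own label is constant, the selected label of depth $i+1$ is at least as senior. It was therefore a candidate at every earlier stage of that period. There are at most two candidates at a time, so the selection at $\gamma(u)$ changes at most three times in all.

Keep a member $I$ of stage $n$ if some $u\in I$ lies in members of stages $n-1$ and $n+1$, and has the same selected label $B$ at all three stages. Remove the other members. Each $u$ lies in $O(1)$ removed intervals, so this is a refinement.

Let $I$ be kept, and let $x$ be within $r_n/4$ of $\gamma(I)$. Since $B$ is selected at $(\gamma(u),n+1)$, it is a candidate at $(x,n)$. A more senior candidate would also have been a candidate at $(\gamma(u),n-1)$. So $B$ is selected at $(x,n)$.

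Nested kept intervals of consecutive stages have the same $B$, as one sees from the point $u$ of the smaller interval. ∎

**Proposition 8.4.** *The intervals of $\gamma$ can be partitioned into coronas whose heads have total length $\lesssim|\gamma|$, such that each nonsingleton corona has the following property. For some $i$ it is $i$-stable in the height scheme, with last label $A$, and $f_A$ is settled with slope $|\sigma|\ge\kappa\theta_A/2$.*

*Proof.* **The coordinate scheme.** Given an $i$-stable corona, settle all functions in the list of $A_i$. Stop if one of their slopes has absolute value at least $\kappa^2/2$. Otherwise, by (8.1), $A_i$ holds no visible witness.

Suppose the own label of $u$ changes to a label born at $W$. By Lemma 5.1 applied to $\gamma(J_0)$, we have $z\notin V_{z_W}$. Hence
$$h(y)=\min_{b\in\Sigma(z_W)}\big(d(y,b)+d(b,z)\big)\qquad\text{for }y\in V_{z_W}\cup\Sigma(z_W).$$
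All later visible witnesses for $u$ lie in this set, and $h$ has steepness at least $\kappa$ on them. On each of them, some $d(\cdot,b)$ is at least as steep as $h$. So the new label holds them all, and it is never replaced within the corona.

Lemma 8.3 now lets us pass from $i$ to $i+1$. After at most $m$ rounds, every nonsingleton corona has stopped. It has a stable list of settled functions, one of which, say $h_j$, has slope at least $\kappa^2/2$ in absolute value.

**The height scheme.** Given an $i$-stable corona with last label $A$, settle $f_A$. Stop if its slope has absolute value at least $\kappa\theta_A/2$. Otherwise $A$ holds no visible witness.

Suppose the own label of $u$ changes to $B$. This happens below the head, so the list defining $f_B$ begins with the stable list found above. By (8.1), $h_j$ has steepness at least $\kappa^2/5$ on the visible witness. By (5.1), the function
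$$g=f_A+\sum_{j'\le j}c_{j'}h_{j'}$$
has steepness at least $\delta=\delta_{i+1,j}$ there.

Now $g$ is a combination of settled functions. Using (8.1) twice, it has steepness at least $\kappa\delta/3$ on every visible witness. The function $f_B-g$ is $(\kappa\delta/10)$-Lipschitz, so $B$ holds all visible witnesses and is never replaced.

Apply Lemma 8.3 again. After at most $m$ rounds, every nonsingleton corona has stopped. ∎

## 9. Analyzing the cost of the order

We now prove Proposition 2.1. For $s\in S\setminus\{\min S\}$, let $n(s)$ be the least $n$ such that $s$ is at distance at least $10\ell_n$ from all earlier points of $S$. It suffices to show that
$$\sum_s\ell_{n(s)}\lesssim|\Gamma| .$$
Points with the same value $n(s)=n$ are $10\ell_n$-separated.

Apply Lemma 8.1 with $\lambda=\eta\ell_{n(s)}$. It assigns $s$ to a straight walk $\gamma$ of length $\gtrsim\ell_{n(s)}$, and to a parameter $u_s$ with
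$$d(s,\gamma(u_s))\le\eta\ell_{n(s)}.$$
We show that the points assigned to one walk $\gamma$ contribute $\lesssim|\gamma|$.

Attach $s$ to an interval of stage $n(s)$ containing $u_s$. By separation, each interval receives at most one point. At most one point per stage is left over at the end of $\gamma$, and these contribute a geometric sum.

By Proposition 8.4, it remains to show that a corona with head of stage $\nu$ contributes $\lesssim\ell_\nu$. This is clear for singletons. Otherwise let $A$ and $\sigma$ be as in that proposition, and assume by symmetry that $\sigma>0$.

By Lemma 7.2, we may restrict attention to the points in one cell of stage $\nu$. We may also discard the point attached to the head.

**Claim.** *There are no two remaining points $s,s'$ with $n(s')\ge n(s)=n$ and $\ell_n\le u_s-u_{s'}\le2\ell_n$.*

For such a pair,
$$d(s,s')\le3\ell_n\quad\text{and}\quad f_A[s',s]\ge\sigma\ell_n/2 .$$
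By stability, each cell of stage $\nu,\dots,n-1$ containing $s$ has $A$ in the stack of its cuts.

The two points lie in different cells of stage $n$. Indeed, if they share a cell of stage $n-1$, then by (6.6) one of its cuts with $Q=\emptyset$ separates them.

Consider any cut of the last cell containing both, and suppose that it contains $s'$. Then $e_n(s')\le3L\rho_{n+1}$ by (6.6). By stability, $A$ is active at stage $n$ throughout $B(s',\Delta_n)$. Also
$$3L\rho_{n+1}+3\alpha_A\ell_n-\sigma\ell_n/2<0,$$
so (6.2) gives $e_n(s)<0$.

Thus every such cut containing $s'$ contains $s$, and hence $s'\prec s$. This contradicts the definition of $n(s)$ and proves the claim.

For each remaining $s$, take the middle third of $[u_s-2\ell_{n(s)},\,u_s-\ell_{n(s)}]$. Two of these intervals from the same stage are disjoint by separation. Two from different stages are disjoint by the claim. They all lie within $\ell_\nu$ of the head, so $\sum_s\ell_{n(s)}\le9\ell_\nu$.

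This proves Proposition 2.1 and Theorem 1.2. ∎

## 10. Remarks

### 10.1. Where the two cases part

The odd cycle in Lemma 3.1 needs more and more long directions through each point as the bends become small. Lemma 5.1 bounds the number of directions which must be tracked, independently of the precision. This is what allows the depth $m$ to be fixed before the thresholds $\theta_i$ and $\alpha_i$.

### 10.2. What remains open

We do not determine the growth rate for planar graphs, which lies between the bound of Theorem 1.1 and $O(\log k)$. The constant $C_w$ in our proof is very large. Corollary 1.3 concerns minor-closed families, and does not characterize arbitrary classes of metric spaces.
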